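# Optimal inference after arbitrary blinded sample size re-estimation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Sample size decisions based on blinded data are widely regarded as harmless. This is true for permutation tests of no treatment effect, but not for the usual non-inferiority tests and confidence intervals. What can be guaranteed for these, when the rule that set the sample size is unknown, has remained open. Here, we solve this problem for exponential family models. We show that a test which keeps its level under every blinded rule has, asymptotically, no more power than the best test that conditions on all of the blinded data. When conditioning destroys the information on the treatment effect, an iterated logarithm penalty is unavoidable, and we find its exact constant. We then construct a confidence bound that has guaranteed finite-sample coverage under every blinded rule, attains this constant, and comes arbitrarily close to the power bound. For two normal arms with mean difference $\tau$ and unknown variance $\sigma^2$, the penalty is the fraction $|\tau|/(2\sigma^2+\tau^2)^{1/2}$ of that for unblinded monitoring. It vanishes in a crossover trial in which only within-block contrasts are released. In contrast, without distributional assumptions, blinding gives no protection at all to a test about the means of continuous outcomes.

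## 1. Introduction

The sample size required by a clinical trial depends on nuisance parameters that are poorly known when it is designed. Investigators therefore often revise it in the light of the accruing data. When the treatment allocations stay hidden, such a revision is generally taken to have little or no effect on the type-I error-rate (FDA, 2019). For this reason, pooled outcome data are commonly open to inspection while recruitment continues. The final sample size may then depend on them in ways that were not planned, and that the person analysing the trial cannot reconstruct.

Re-estimation goes back to Stein (1945) and Wittes and Brittain (1990). Blinded versions were developed by Gould and Shih (1992) and Kieser and Friede (2003), and extended to continuous monitoring by Friede and Miller (2012). Recently, Xu et al. (2026) proved asymptotic control of the error-rate for a general class of pre-specified rules, under a null hypothesis of zero effect. For arbitrary blinded rules, Posch and Proschan (2012) showed that permutation tests remain exact when treatment has no effect whatsoever. Schepers et al. (2026) gave a related conditional argument for McNemar's test. Away from these cases, blinded data are informative about the test statistic. The usual non-inferiority and equivalence tests then have inflated error-rates (Friede and Kieser, 2003; Glimm and Läuter, 2013), and the usual confidence intervals can under-cover (Posch et al., 2018).

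A general remedy is a confidence sequence, which is valid under all stopping rules, blinded or not (Robbins, 1970; Howard et al., 2021). However, it must be wider than a fixed-sample interval by a factor of order $(\log\log n)^{1/2}$ (Farrell, 1964; see also Duchi and Haque, 2024, and Agrawal et al., 2025). These lower bounds use rules that see all of the data, so they do not say whether blinding avoids the penalty. Another remedy is to condition on whatever the rule may use. Chen and Andrews (2023) derived optimal procedures for batched experiments once conditional validity is imposed, but it is not clear that unconditional validity requires it. Thus, it has not been known how precise an analysis can be if it has to be valid under every blinded rule. We are unaware of any lower bound for this problem.

In this article, we give matching upper and lower bounds for any smooth effect measure in an exponential family, under any form of blinding. There turn out to be three regimes, in which the cost is nothing, a constant factor, or an explicit fraction of the iterated logarithm penalty. Section 2 sets out the notation and the general results. Section 3 applies them to three trial designs and then removes the distributional assumptions. Section 4 discusses their scope, and the proofs are given in the Appendix.

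## 2. Methods

### 2.1. Hypotheses, notation, and analysis

We consider a trial that recruits independent and identically distributed units, such as randomisation blocks. The unblinded data from unit $i$ form a random vector $X_i$, with density

$$
p_\theta(x)=\exp\{\theta^\top T(x)-A(\theta)\},\qquad \theta\in\Theta\subset\mathbb R^d. \tag{2.1}
$$

We assume that $\Theta$ is open and convex, and that $I=\operatorname{Var}_\theta(T)$ is positive definite. While the trial is running, only $B_i=b(X_i)$ is visible, for a known measurable function $b$. For example, $B_i$ may list the outcomes in block $i$ without their treatment labels. We write $\mathcal G_n=\sigma(B_1,\dots,B_n)$.

A *blinded rule* is a stopping time $N$ for $(\mathcal G_n)$. It may also use randomisation that is independent of the data. For a twice continuously differentiable effect measure $\psi(\theta)$, with non-zero gradient $\dot\psi$, we wish to test

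$$
H_0:\psi(\theta)\le\psi_0,\qquad H_1:\psi(\theta)>\psi_0 .
$$

An *analysis* is a sequence of tests $\phi_n(X_1,\dots,X_n)\in[0,1]$, with $\phi_n$ used if the trial ends after $n$ units. It has access to the unblinded data, but not to the rule. For $\alpha\in(0,1)$, we call it *blind-valid at* $\theta$ if

$$
\mathrm E_\theta(\phi_N)\le\alpha\quad\text{for every bounded blinded rule }N. \tag{2.2}
$$

It is *blind-valid* if (2.2) holds throughout $H_0$. We judge an analysis by its power $\mathrm E_\theta(\phi_n)$ at each final sample size $n$.

The vectors $h$ for which $h^\top T(X)$ is almost surely a function of $B$ form a linear space. After a linear change of coordinates, we may therefore write $T=(U,V)$ and $\theta=(\eta,\lambda)$, where $V$ is a function of $B$ and no non-zero linear combination of the components of $U$ is. Either part may be empty. The conditional distribution of $X$ given $B$ then depends on $\theta$ only through $\eta$. We set

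$$
m(\eta,B)=\mathrm E_\eta(U\mid B),\quad S(\eta,B)=\operatorname{Var}_\eta(U\mid B),\quad C=\mathrm E_\theta\{S(\eta,B)\},\quad J=\operatorname{Var}_\theta(V).
$$

Both $C$ and $J$ are positive definite. Writing $\dot\psi=(\psi_\eta,\psi_\lambda)$, our results involve three quantities, each a function of $\theta$:

$$
\sigma_F^2=\dot\psi^\top I^{-1}\dot\psi,\qquad \kappa^2=\psi_\lambda^\top J^{-1}\psi_\lambda,\qquad \omega^2=\psi_\eta^\top C^{-1}\psi_\eta .
$$

Here

- $\sigma_F^2$ is the fixed-sample efficiency bound, that is, the variance of the efficient influence function $\xi=\dot\psi^\top I^{-1}(T-\mathrm E_\theta T)$;
- $\kappa^2$ is the variance of the linear projection of $\xi$ on $V$, because $\operatorname{Cov}(V,\xi)=\psi_\lambda$;
- $\omega^2$ is the efficiency bound for inference conditional on the blinded data, and is needed only when $\kappa=0$.

Finally, $\Phi$ is the standard normal distribution function, $z_p=\Phi^{-1}(p)$, and

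$$
\rho_n=(2\log\log n/n)^{1/2}.
$$

Throughout, $\theta_0=(\eta_0,\lambda_0)$ is a point with $\psi(\theta_0)=\psi_0$. Quantities without an argument are evaluated at $\theta_0$.

### 2.2. Upper bound on the power

Requirement (2.2) is unconditional. Nonetheless, it limits power exactly as conditioning on all of the blinded data would.

**Theorem 1.** *Let $(\phi_n)$ be blind-valid at $\theta_0$, and let $\theta_n=\theta_0+h_n/\sqrt n$ with $h_n\to h=(h_\eta,h_\lambda)$. Then*

$$
\limsup_{n\to\infty}\mathrm E_{\theta_n}(\phi_n)\le\Phi\{(h_\eta^\top Ch_\eta)^{1/2}-z_{1-\alpha}\}.
$$

Consider alternatives for which the effect exceeds $\psi_0$ by $\delta/\sqrt n$ to first order, so that $\dot\psi^\top h=\delta>0$. If $\kappa=0$, taking $h_\eta=\delta C^{-1}\psi_\eta/\omega^2$ shows that the power which can be guaranteed against them is at most

$$
\Phi(\delta/\omega-z_{1-\alpha}). \tag{2.3}
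$$

If $\kappa>0$, we can instead take $h_\eta=0$ and $h_\lambda=\delta J^{-1}\psi_\lambda/\kappa^2$. The limiting power is then at most $\alpha$, however large $\delta$ is.

### 2.3. Iterated logarithm penalty

When $\kappa>0$, the effect must therefore be of larger order than $n^{-1/2}$ to be detected. Define

$$
w(\theta)=J(\theta)^{-1}\psi_\lambda(\theta)/\kappa(\theta),
$$

with $w(\theta)=0$ where $\kappa(\theta)=0$.

**Theorem 2.** *Let $(\phi_n)$ be blind-valid at $\theta_0$, and suppose that $\kappa>0$. For $c\in(0,1)$, let $\theta_n=(\eta_0,\lambda_0+c\rho_nw)$, so that $\psi(\theta_n)=\psi_0+c\kappa\rho_n+O(\rho_n^2)$. Then*

$$
\liminf_{n\to\infty}\mathrm E_{\theta_n}(\phi_n)\le\alpha .
$$

Without blinding, $V=T$ and $\kappa=\sigma_F$, which gives the classical iterated logarithm constant. In general, $r=\kappa/\sigma_F\in[0,1]$ is the fraction of that penalty which remains under blinding. Note that $\kappa^2$ is not $\operatorname{Var}\{\mathrm E(\xi\mid B)\}$, the whole of the variation in $\xi$ that blinded observers can predict. Only its part in the span of $V$ contributes.

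### 2.4. Exact confidence bound

We next construct one procedure that matches both theorems. Fix $\gamma\in(0,\alpha)$, and a probability measure $\Pi$ with a positive continuous density on $\Theta$. Let

$$
R_n(\eta)=n^{-1/2}\sum_{i=1}^n\{U_i-m(\eta,B_i)\},\qquad u(\theta)=C(\theta)^{-1}\psi_\eta(\theta),
$$

and let $\mathcal L_n(\theta)=\prod_{i\le n}p_\theta(X_i)$, taken to be zero outside $\Theta$. We also use the probability density

$$
f(t)=\big[t\log(1/t)\{\log\log(1/t)\}^2\big]^{-1},\qquad 0<t<e^{-e}.
$$

We say that $\theta=(\eta,\lambda)$ is *retained* after $n$ units if it passes all four of the following checks.

1. The upper-tail p-value of $u(\theta)^\top R_n(\eta)$, computed from its conditional distribution given $\mathcal G_n$ under $\eta$, exceeds $\alpha-\gamma$.
2. $\|R_n(\eta)\|^2\le(3/\gamma)\,n^{-1}\sum_{i\le n}\operatorname{tr}S(\eta,B_i)$.
3. $\int\mathcal L_n(\theta')\,\Pi(d\theta')<(3/\gamma)\,\mathcal L_n(\theta)$.
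4. $\int\mathcal L_n\{\eta,\lambda+tw(\theta)\}f(t)\,dt<(3/\gamma)\,\mathcal L_n(\theta)$.

Checks 1 and 2 are omitted if $U$ is empty, and check 4 is omitted if $V$ is. The lower confidence bound is

$$
\ell_n=\inf\{\psi(\theta):\theta\text{ is retained after }n\text{ units}\},
$$

with $\inf\emptyset=\infty$, and we reject $H_0$ if $\ell_n>\psi_0$. A two-sided interval follows by treating $-\psi$ in the same way.

Checks 3 and 4 use the mixture method of Robbins (1970) and Robbins and Siegmund (1970). Restricting nuisance parameters to a preliminary confidence set follows Berger and Boos (1994). The gain over a confidence sequence arises because $\eta$ is located by conditional checks, which need no allowance for repeated looks.

**Theorem 3.** *The bound $\ell_n$ has the following properties.*

*(i) For every $\theta\in\Theta$ and every blinded rule $N$, bounded or not,*
$$
\mathrm P_\theta\{N<\infty,\ \ell_N>\psi(\theta)\}\le\alpha .
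$$

*(ii) If $\kappa>0$ and $\theta_n\to\theta_0$, then for every $\varepsilon>0$,*
$$
\mathrm P_{\theta_n}\{\ell_n\ge\psi(\theta_n)-(1+\varepsilon)\kappa\rho_n\}\to1 .
$$

*(iii) If $\kappa=0$ and $\theta_n=\theta_0+h_n/\sqrt n$, with $h_n\to h$ and $\dot\psi^\top h=\delta$, then*
$$
\liminf_{n\to\infty}\mathrm P_{\theta_n}(\ell_n>\psi_0)\ge\Phi(\delta/\omega-z_{1-\alpha+\gamma}).
$$

By (ii), the power against the alternatives of Theorem 2 tends to one when $c>1$, so the constant $\kappa$ is exact. By (iii), since $\gamma$ is arbitrary, (2.3) is exactly the supremum of the power that can be guaranteed. In Appendix A we show that $\mathrm E(\xi\mid B)=0$ holds if and only if $\kappa=0$ and $\omega=\sigma_F$. Table 1 gives the resulting classification.

**Table 1.** The smallest excess $\psi-\psi_0$ at which a blind-valid analysis can guarantee power $1-\beta>\alpha$ for all large $n$, to first order.

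| Condition at $\theta_0$ | Detectable excess | Cost relative to a fixed design |
|---|---|---|
| $\mathrm E(\xi\mid B)=0$ | $(z_{1-\alpha}+z_{1-\beta})\sigma_F/\sqrt n$ | None |
| $\mathrm E(\xi\mid B)\ne0$, $\operatorname{Cov}(V,\xi)=0$ | $(z_{1-\alpha}+z_{1-\beta})\omega/\sqrt n$ | Constant factor $\omega/\sigma_F>1$ |
| $\operatorname{Cov}(V,\xi)\ne0$ | $\kappa(2\log\log n/n)^{1/2}$ | Unbounded |

## 3. Examples

### 3.1. Example 1: Normal outcomes

Suppose that patients are randomised to two arms in blocks of two. A block yields independent outcomes $Y_0\sim N(\mu-\tau/2,\sigma^2)$ and $Y_1\sim N(\mu+\tau/2,\sigma^2)$, and $B$ is the unordered pair. The effect of interest is $\psi=\tau$. Then

$$
U=Y_1-Y_0,\qquad \eta=\tau/(2\sigma^2),\qquad V=(Y_0+Y_1,\ Y_0^2+Y_1^2),
$$

with $\xi=Y_1-Y_0-\tau$ and $\sigma_F^2=2\sigma^2$.

Up to constants, $V$ spans the same space as $Y_0+Y_1$ and $W=(Y_0+Y_1-2\mu)^2+(Y_1-Y_0)^2$. The first of these is uncorrelated with both $\xi$ and $W$. Since $\operatorname{Cov}(\xi,W)=4\tau\sigma^2$ and $\operatorname{Var}(W)=16\sigma^4+8\tau^2\sigma^2$, we obtain

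$$
r^2=\frac{\tau^2}{2\sigma^2+\tau^2}. \tag{3.1}
$$

At $\tau=0$ we have $\mathrm E(\xi\mid B)=0$, so superiority testing is unaffected. For a non-inferiority margin of $\sigma/2$, exactly one third of the unblinded penalty remains.

The loss of power at the usual scale is not confined to special values of the variance. Let $\psi_0\neq0$, fix $\mu$, and write $\pi_n(\tau,\sigma^2)$ for the power of any blind-valid analysis. Multiplying $\tau$ and $\sigma^2$ by $c_n=1+\delta/(\psi_0\sqrt n)$ leaves $\eta$ unchanged. Theorem 1 thus gives $\limsup_n\pi_n(\psi_0+\delta/\sqrt n,c_ns)\le\alpha$ for every $s>0$. By Fatou's lemma and a change of variable, for any $0<s_1<s_2$,

$$
\limsup_{n\to\infty}\frac1{s_2-s_1}\int_{s_1}^{s_2}\pi_n(\psi_0+\delta/\sqrt n,s)\,ds\le\alpha .
$$

The cause is the unknown variance. If $\sigma^2$ is known, then $V=Y_0+Y_1$ and $\kappa=0$. The cost is then only a constant factor, with $\omega^2=4\sigma^4/\mathrm E\{U^2\operatorname{sech}^2(\eta U)\}$.

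### 3.2. Example 2: Binary outcomes

In the same design, let $Y_j\sim\text{Bernoulli}(p_j)$ and $v_j=p_j(1-p_j)$. Now $V=Y_0+Y_1$ and $U=Y_1$, and $\eta$ is the log odds ratio.

For the risk difference $p_1-p_0$, we have $\sigma_F^2=v_0+v_1$ and $\operatorname{Cov}(V,\xi)=v_1-v_0$. Hence

$$
r=\frac{|v_1-v_0|}{v_0+v_1}.
$$

For the log odds ratio, $\kappa=0$ and $\sigma_F^2=1/v_0+1/v_1$. Only discordant pairs contribute to $C$, giving $C=v_0v_1/\{p_1(1-p_0)+p_0(1-p_1)\}$ and

$$
\frac{\omega^2}{\sigma_F^2}=1+\frac{(p_1-p_0)^2}{v_0+v_1}.
$$

The scale on which the margin is stated therefore matters. With $p_0=0.9$ and $p_1=0.8$ on the null boundary, a margin on the odds ratio scale needs 4% more patients asymptotically. On the difference scale, it incurs an iterated logarithm penalty with $r=0.28$.

### 3.3. Example 3: Multi-treatment crossover trials

Consider $D\ge2$ treatments, given over $D$ periods using the sequences of a Latin square. A unit consists of $D$ blocks in random order, one for each sequence. Each block contains $n_B\ge2$ patients, all on that sequence. The response of patient $i$ in period $j$ is

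$$
y_{ij}=\mu+\pi_j+\tau_{\mathrm d(i,j)}+s_i+\epsilon_{ij},\qquad s_i\sim N(0,\sigma_b^2),\quad\epsilon_{ij}\sim N(0,\sigma_e^2),
$$

with all random terms independent. We take $\psi=\tau_1-\tau_0$.

This is a model of the form (2.1). Its statistic $T$ comprises the contrasts of the treatment totals, the period totals, and the within and between patient sums of squares. The function $\xi$ is the difference of the two treatment means minus $\psi$, and $\sigma_F^2=2\sigma_e^2/(n_BD)$.

First, suppose that all responses are released with the sequence labels hidden. Then $V$ consists of the period totals and the two sums of squares. Let $W$ be the within patient sum of squares after subtracting the true period effects. Up to a constant it lies in the span of $V$. The period totals and the between patient sum of squares are uncorrelated with both $W$ and $\xi$. Moreover, $W/\sigma_e^2$ is non-central chi-squared, with $\nu=n_BD(D-1)$ degrees of freedom and non-centrality $\Lambda=n_BD\sum_d(\tau_d-\bar\tau)^2/\sigma_e^2$. From $\operatorname{Cov}(\xi,W)=2\sigma_e^2\psi$ and $\operatorname{Var}(W)=2\sigma_e^4(\nu+2\Lambda)$, we find

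$$
r^2=\frac{\psi^2}{(D-1)\sigma_e^2+2\sum_d(\tau_d-\bar\tau)^2}.
$$

Next, suppose that only the deviations of each patient's responses from the mean response vector of their block are released. These suffice to compute the unbiased blinded estimators of $\sigma_e^2$ and $\sigma_b^2$ of Grayling et al. (2018), which extend that of Xing and Ganju (2005). The deviations are independent of the block means, and $\xi$ is a function of those means. Thus $\mathrm E(\xi\mid B)=0$ at every parameter value, and there is no first-order cost for any margin.

In this case a simpler procedure is also available. For $n\ge2$, fit the model to the $nD$ block mean vectors and use the $t$-interval on $(nD-2)(D-1)$ degrees of freedom. It is independent of everything released, so it is exact under every blinded rule. It attains (2.3) with $\omega=\sigma_F$.

### 3.4. Influence of the distributional assumptions

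Finally, we return to blocks of two with $B$ the unordered pair. We now allow $Y_0$ and $Y_1$ to be independent with arbitrary distributions $F_0$ and $F_1$ on $[0,1]$. Let $H_0$ state that $\mathrm E(Y_1-Y_0)\le\psi_0$, where $\psi_0\in(-1,1)$.

**Theorem 4.** *Suppose that $(\phi_n)$ is blind-valid at every $(F_0,F_1)$ in $H_0$. Then, at every $(F_0,F_1)$ in $H_0$ with $F_0$ and $F_1$ continuous, $\mathrm E(\phi_N)\le\alpha$ for every bounded stopping time $N$ of the unblinded data.*

At a continuous boundary point, we can then apply Theorem 2, with $B=X$, to the family obtained by tilting $F_0\times F_1$ by $\exp\{t(Y_1-Y_0)\}$. This gives the full penalty $\sigma_F\rho_n$, even when $\psi_0=0$ and $F_0=F_1$. The protection that blinding gives to permutation tests therefore does not extend to distribution-free tests about means.

## 4. Discussion

In this article, we have determined the best precision that is compatible with validity under every blinded sample size rule. The answer is governed by how much of the efficient influence function the blinded data reveal, and by whether that part is linear in the visible sufficient statistics. Theorem 1 also gives a purely unconditional reason for conditioning. Once the sample size may depend arbitrarily on a statistic, no local power can be gained from the marginal distribution of that statistic.

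In practice, the results point to two choices that can be made at the design stage. One is to state the hypothesis through a parameter of the conditional distribution, such as an odds ratio. The other is to release only summaries that are independent of the effect estimate, such as within-block contrasts. Using a blinded variance estimator is not sufficient if the pooled responses can also be seen.

There are several limitations. Our lower bounds concern analyses that do not know how the sample size was chosen, and rules that may inspect the data repeatedly over a wide range of sample sizes. They do not apply to a trial that follows one pre-specified rule, or that is restricted to one documented review. The limit inferior in Theorem 2 cannot be replaced by a limit superior, since an analysis may reserve its error-rate for a very sparse set of sample sizes. In addition, although the coverage in Theorem 3 holds in finite samples, its optimality is asymptotic. Because $\log\log n$ grows so slowly, terms of order $n^{-1/2}$ will dominate at realistic sample sizes when $r$ is small. We have not tuned the procedure for such trials, or evaluated it by simulation.

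In conclusion, blinding removes the cost of an unplanned sample size only when the released data cannot predict the error of the efficient estimator. Otherwise a cost remains, and in exponential families it can be calculated exactly.

## Appendix

We use two standard inequalities. Ville's inequality states that a non-negative supermartingale with initial value one ever reaches $x$ with probability at most $1/x$. The Berry–Esseen inequality concerns a standardised sum of independent variables. It states that the distribution function of the sum differs from $\Phi$ by at most an absolute constant times $\sum_i\beta_i/(\sum_iv_i)^{3/2}$, where $v_i$ and $\beta_i$ are the variances and absolute third central moments.

We write $\mathrm E_0$ for expectation under $\theta_0$. Probabilities are taken in the completed space, in which $\ell_n$ is measurable.

### A. Preliminary results

**Conditional moments.** Under $\eta$, the conditional distribution of $X$ given $B$ has density $\exp\{(\eta-\eta_0)^\top U-a(\eta,B)\}$ with respect to that under $\eta_0$, where

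$$
a(\eta,B)=\log\mathrm E_0\{e^{(\eta-\eta_0)^\top U}\mid B\}.
$$

The first three derivatives of $a$ in $\eta$ are $m$, $S$ and the conditional third central moments of $U$. By the Cauchy–Schwarz inequality, $1/\mathrm E_0(e^{x^\top U}\mid B)\le\mathrm E_0(e^{-x^\top U}\mid B)$. Hence, for $\|\eta-\eta_0\|\le\epsilon_0$,

$$
1+\mathrm E_\eta(\|U\|^3\mid B)\le\Gamma(B):=1+\mathrm E_0(\|U\|^3e^{\epsilon_0\|U\|}\mid B)\,\mathrm E_0(e^{\epsilon_0\|U\|}\mid B).
$$

As $\Theta$ is open, $\mathrm E_0(\Gamma^4)<\infty$ when $\epsilon_0$ is small enough. On this neighbourhood, $S(\eta,B)$ is bounded by $\Gamma(B)$, and is Lipschitz in $\eta$ with constant a fixed multiple of $\Gamma(B)$.

Now let $\theta_n=(\eta_n,\lambda_n)\to\theta_0$. Then $p_{\theta_n}/p_{\theta_0}\to1$ in $L^2(\mathrm P_{\theta_0})$. It follows that $\mathrm E_{\theta_n}(\Gamma^2)$ is bounded, that $\mathrm E_{\theta_n}\{S(\eta_0,B)\}\to C$, and that $C(\theta_n)\to C$. By Chebyshev's inequality, under $\theta_n$ and for any $\epsilon_n\to0$,

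$$
n^{-1}\sum_{i\le n}\Gamma(B_i)=O_P(1),\qquad\sup_{\|\eta-\eta_0\|\le\epsilon_n}\Big\|n^{-1}\sum_{i\le n}S(\eta,B_i)-C\Big\|=o_P(1). \tag{A.1}
$$

The summands of $R_n(\eta_n)$ have mean zero, covariance $C(\theta_n)$ and bounded third moments. Lyapunov's central limit theorem therefore gives, under $\theta_n$,

$$
R_n(\eta_n)\Rightarrow N(0,C). \tag{A.2}
$$

**The first row of Table 1.** Let $g=I^{-1}\dot\psi$ and $I_B=\operatorname{Var}\{\mathrm E(T\mid B)\}$. Then $I=\operatorname{diag}(C,0)+I_B$, so

$$
\sigma_F^2=g_\eta^\top Cg_\eta+\operatorname{Var}\{\mathrm E(\xi\mid B)\}.
$$

If $\mathrm E(\xi\mid B)=0$, then $I_Bg=0$ and $\dot\psi=Ig=(Cg_\eta,0)$. Thus $\kappa=0$ and $\omega^2=g_\eta^\top Cg_\eta=\sigma_F^2$.

Conversely, if $\kappa=0$, the Cauchy–Schwarz inequality gives

$$
\sigma_F^4=(\psi_\eta^\top g_\eta)^2\le\omega^2\big[\sigma_F^2-\operatorname{Var}\{\mathrm E(\xi\mid B)\}\big].
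$$

So $\omega>\sigma_F$ unless $\mathrm E(\xi\mid B)=0$.

**The conditional rejection probability.** The next lemma uses the Snell envelope, which Ramdas et al. (2020) employed to characterise anytime-valid tests.

**Lemma 1.** *Let $(\phi_n)$ be blind-valid at $\theta_0$, and let $q_n=\mathrm E_0(\phi_n\mid\mathcal G_n)$. Under $\theta_0$, there is a $(\mathcal G_n)$-supermartingale $(M_n)$ with $q_n\le M_n\le1$ and $\mathrm E_0(M_n)\le\alpha$. It converges almost surely and in $L^2$ to a limit $M_\infty$ with $\mathrm E_0(M_\infty)\le\alpha$.*

*Proof.* For a bounded blinded rule, $\{N=n\}\in\mathcal G_n$, so $\mathrm E_0(q_N)=\mathrm E_0(\phi_N)\le\alpha$. For a horizon $H$, define

$$
M^H_H=q_H,\qquad M^H_n=\max\{q_n,\mathrm E_0(M^H_{n+1}\mid\mathcal G_n)\}\quad(n<H).
$$

The first time $N_H$ at which $M_n^H=q_n$ is a bounded blinded rule, and $M^H$ stopped at $N_H$ is a martingale. Hence $\mathrm E_0(M_1^H)=\mathrm E_0(q_{N_H})\le\alpha$.

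By backward induction, $M_n^H$ increases with $H$. Its limit $M_n$ is a supermartingale with the stated bounds, by monotone convergence. Being bounded, it converges almost surely and in $L^2$. $\square$

### B. Upper bound on the power

In this section, we prove Theorem 1. Let $L_n=\mathcal L_n(\theta_n)/\mathcal L_n(\theta_0)$. We have

$$
\mathrm E_0(L_n^2)=\exp\big[n\{A(2\theta_n-\theta_0)-2A(\theta_n)+A(\theta_0)\}\big]\to\exp(h^\top Ih).
$$

For fixed $j\le n$, Lemma 1 and the Cauchy–Schwarz inequality give

$$
\mathrm E_0(L_nq_n)\le\mathrm E_{\theta_n}(M_j)+\{\mathrm E_0(L_n^2)\}^{1/2}\{\mathrm E_0(M_n-M_j)^2\}^{1/2}.
$$

The variable $M_j$ is a bounded function of $j$ units, so $\mathrm E_{\theta_n}(M_j)\to\mathrm E_0(M_j)\le\alpha$. Letting $n\to\infty$ and then $j\to\infty$, we obtain

$$
\limsup_n\mathrm E_0(L_nq_n)\le\alpha. \tag{B.1}
$$

Next, factorise $L_n=L_n^BL_n^c$, where $L_n^B=\mathrm E_0(L_n\mid\mathcal G_n)$ and

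$$
\log L_n^c=\sum_{i\le n}\{(\eta_n-\eta_0)^\top U_i-a(\eta_n,B_i)+a(\eta_0,B_i)\}.
$$

Put $v=h_\eta^\top Ch_\eta$. Expanding $\sum_ia(\eta_0,B_i)$ about $\eta_n$, and using (A.1) and (A.2), we find that under $\theta_n$

$$
\log L_n^c=h_\eta^\top R_n(\eta_n)+v/2+o_P(1)\Rightarrow Z\sim N(v/2,v).
$$

For any $k>0$, we have $\phi_nL_n^c\le k\phi_n+(L_n^c-k)_+$. Multiply this by $L_n^B$ and take expectations under $\theta_0$. Since $\mathrm E_0(L_n^B\phi_n)=\mathrm E_0(L_n^Bq_n)=\mathrm E_0(L_nq_n)$, the result is

$$
\mathrm E_{\theta_n}(\phi_n)\le k\,\mathrm E_0(L_nq_n)+\mathrm E_{\theta_n}(1-k/L_n^c)_+ .
$$

By (B.1), the limit superior of the left-hand side is at most $k\alpha+\mathrm E(1-ke^{-Z})_+$.

If $v=0$, taking $k=1$ gives $\alpha$, as required. Otherwise, take $\log k=z_{1-\alpha}\sqrt v-v/2$. Tilting the distribution of $Z$ by $e^{-Z}$ gives $N(-v/2,v)$, so $\mathrm E(e^{-Z}1\{Z>\log k\})=\alpha$. Therefore

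$$
k\alpha+\mathrm E(1-ke^{-Z})_+=\mathrm P(Z>\log k)=\Phi(\sqrt v-z_{1-\alpha}). \qquad\square
$$

### C. Iterated logarithm penalty

Here, we prove Theorem 2 by a truncated second moment argument over widely separated sample sizes. Let $W_i=w^\top(V_i-\mathrm E_0V)$, which is a function of $B_i$ with mean zero and variance one. Its cumulant generating function is $G(t)=t^2/2+O(t^3)$, with $G'(t)=t+O(t^2)$ and $G''(t)=1+O(t)$.

For large $k$, put $n_k=k!$ and $t_k=c\rho_{n_k}$. As $\log\log n_k\sim\log k$,

$$
n_{k-1}t_k^2\to0,\qquad(n_k-n_{k-1})t_k^2/2\sim c^2\log k. \tag{C.1}
$$

The likelihood ratio of $\theta_{n_k}$ to $\theta_0$ for $n_k$ units is $Q_k^0Q_k$, where

$$
Q_k^0=\prod_{i\le n_{k-1}}e^{t_kW_i-G(t_k)},\qquad Q_k=\prod_{n_{k-1}<i\le n_k}e^{t_kW_i-G(t_k)}.
$$

Under $\theta_0$, the $Q_k$ are independent with mean one, and $Q_k^0$ is independent of $Q_k$. By (C.1),

$$
\mathrm E_0(Q_k^0-1)^2=\exp[n_{k-1}\{G(2t_k)-2G(t_k)\}]-1\to0 .
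$$

Hence $\mathrm E_0|Q_k^0Q_k-Q_k|\to0$. Because the likelihood ratio is $\mathcal G_{n_k}$-measurable,

$$
\mathrm E_{\theta_{n_k}}(\phi_{n_k})=\mathrm E_0(Q_k^0Q_kq_{n_k})\le\mathrm E_0(Q_kM_{n_k})+o(1). \tag{C.2}
$$

We next show that $\bar Q_K=K^{-1}\sum_{K<k\le2K}Q_k$ converges to one in $L^1$. Fix $x\in(c^2,1)$. Under $\theta_{n_k}$, the variable $\log Q_k$ has mean and variance

$$
(n_k-n_{k-1})\{t_kG'(t_k)-G(t_k)\}\sim c^2\log k,\qquad(n_k-n_{k-1})t_k^2G''(t_k)=O(\log k).
$$

By Chebyshev's inequality,

$$
\mathrm E_0(Q_k1\{Q_k>k^x\})=\mathrm P_{\theta_{n_k}}(\log Q_k>x\log k)\to0 .
$$

The truncated variables $Q_k1\{Q_k\le k^x\}$ are thus independent under $\theta_0$, with means tending to one and second moments at most $k^x$. Their average over $K<k\le2K$ has variance at most $(2K)^x/K\to0$. It follows that $\mathrm E_0|\bar Q_K-1|\to0$.

Finally, let $M_K^*=\sup_{n\ge K}M_n\le1$, which decreases to $M_\infty$. Averaging (C.2) gives

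$$
\frac1K\sum_{K<k\le2K}\mathrm E_{\theta_{n_k}}(\phi_{n_k})\le\mathrm E_0(M_K^*)+\mathrm E_0|\bar Q_K-1|+o(1).
$$

The right-hand side tends to $\mathrm E_0(M_\infty)\le\alpha$, which proves the theorem. $\square$

### D. Exact confidence bound

In this section, we prove Theorem 3.

**Coverage.** Let $\theta$ be the true value. By conditioning, we may treat any independent randomisation in the rule as fixed.

Given $\mathcal G_n$, check 1 fails with probability at most $\alpha-\gamma$. Check 2 fails with conditional probability at most $\gamma/3$, by Markov's inequality, because the conditional mean of $\|R_n(\eta)\|^2$ is $n^{-1}\sum_i\operatorname{tr}S(\eta,B_i)$. Since $\{N=n\}\in\mathcal G_n$, summing over $n$ shows that the same bounds hold at $N$.

After division by $\mathcal L_n(\theta)$, the integrals in checks 3 and 4 are non-negative martingales with initial values at most one. By Ville's inequality, each check ever fails with probability at most $\gamma/3$.

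Thus $\theta$ fails to be retained at $N$ with probability at most $\alpha$. Whenever it is retained, $\ell_N\le\psi(\theta)$. This proves (i).

In the remainder, the data are generated under $\theta_n\to\theta_0$. All $O_P$ and $o_P$ terms are uniform over the retained $\theta$, and $c_1,c_2,\dots$ are positive constants. If nothing is retained, then $\ell_n=\infty$ and the events in (ii) and (iii) hold trivially.

**Locating $\theta$.** Put $\Delta=\theta-\theta_n$ and $Z_n=\sqrt n\{\bar T-\nabla A(\theta_n)\}=O_P(1)$. Then

$$
\log\frac{\mathcal L_n(\theta)}{\mathcal L_n(\theta_n)}=\sqrt n\,\Delta^\top Z_n-nD_n(\Delta),\qquad D_n(\Delta)=A(\theta_n+\Delta)-A(\theta_n)-\Delta^\top\nabla A(\theta_n).
$$

For large $n$, we have $c_1\|\Delta\|^2\le D_n(\Delta)\le c_2\|\Delta\|^2$ when $\|\Delta\|\le c_3$. By convexity, $D_n(\Delta)\ge c_1c_3\|\Delta\|$ otherwise.

Restricting the integral in check 3 to the ball of radius $n^{-1/2}$ about $\theta_n$ shows that it is at least $c_4n^{-d/2}e^{-\|Z_n\|}\mathcal L_n(\theta_n)$. Every retained $\theta$ therefore satisfies

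$$
nD_n(\Delta)\le\sqrt n\,\|\Delta\|\,\|Z_n\|+\|Z_n\|+(d/2)\log n+c_5 .
$$

The event $\|Z_n\|\le(\log n)^{1/2}$ has probability tending to one. On it, for large $n$, the last display forces

$$
\|\theta-\theta_n\|\le c_6(\log n/n)^{1/2}. \tag{D.1}
$$

**Locating $\eta$.** Integrate the derivative of $m$ along the segment from $\eta$ to $\eta_n$. By (A.1) and (D.1),

$$
R_n(\eta)=R_n(\eta_n)+\{C+o_P(1)\}\sqrt n(\eta_n-\eta).
$$

Check 2 and (A.1) give $R_n(\eta)=O_P(1)$, while $R_n(\eta_n)=O_P(1)$ by (A.2). As $C$ is invertible,

$$
\eta-\eta_n=O_P(n^{-1/2}),\qquad R_n(\eta)=R_n(\eta_n)+C\sqrt n(\eta_n-\eta)+o_P(1). \tag{D.2}
$$

**The case $\kappa>0$.** Let $\bar W(\theta)=w(\theta)^\top\{\bar V-\nabla_\lambda A(\theta)\}$. Near $\theta_0$, the function $w(\theta)$ is bounded and $w(\theta)^\top J(\theta)w(\theta)=1$. Hence, uniformly in this neighbourhood,

$$
\log\frac{\mathcal L_n\{\eta,\lambda+tw(\theta)\}}{\mathcal L_n(\theta)}=n\{t\bar W(\theta)-t^2/2+O(t^3)\}.
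$$

Suppose that $\bar W(\theta)\ge(1+\varepsilon)\rho_n$. For $t\in[\rho_n,(1+\varepsilon)\rho_n]$, the last display is then at least

$$
n\rho_n^2(1/2+\varepsilon)-o(1)=(1+2\varepsilon)\log\log n-o(1).
$$

The mass that $f$ gives to this interval is at least

$$
\frac{\log(1+\varepsilon)}{\log(1/\rho_n)\{\log\log(1/\rho_n)\}^2}=(\log n)^{-1+o(1)}.
$$

The integral in check 4 is then at least $(\log n)^{2\varepsilon+o(1)}\mathcal L_n(\theta)$, so the check fails for large $n$. Thus, with probability tending to one, every retained $\theta$ has $\bar W(\theta)<(1+\varepsilon)\rho_n$.

On the other hand, $\bar V-\nabla_\lambda A(\theta_n)=O_P(n^{-1/2})$. Taylor expansions about $\theta$, with (D.1) and (D.2), give

$$
\bar W(\theta)=w(\theta)^\top J(\theta)(\lambda_n-\lambda)+O_P(n^{-1/2}),
$$

$$
\psi(\theta_n)-\psi(\theta)=\psi_\lambda(\theta)^\top(\lambda_n-\lambda)+O_P(n^{-1/2}).
$$

Since $\psi_\lambda(\theta)=\kappa(\theta)J(\theta)w(\theta)$, it follows that

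$$
\psi(\theta_n)-\psi(\theta)=\kappa(\theta)\bar W(\theta)+O_P(n^{-1/2})\le(1+\varepsilon)\kappa\rho_n+o_P(\rho_n).
$$

Taking the supremum over retained $\theta$ proves (ii), because $\varepsilon$ is arbitrary.

**The case $\kappa=0$.** Here $\psi_\lambda=0$ at $\theta_0$. So $\psi_\eta\ne0$, and $u=C^{-1}\psi_\eta$ satisfies $u^\top Cu=\omega^2>0$. By (D.1), both $\theta$ and $\theta_n$ lie within $O\{(\log n/n)^{1/2}\}$ of $\theta_0$. Expanding $\psi$ about $\theta_0$ and using (D.2),

$$
\sqrt n\{\psi(\theta_n)-\psi(\theta)\}=\psi_\eta^\top\sqrt n(\eta_n-\eta)+o_P(1)=u^\top R_n(\eta)-u^\top R_n(\eta_n)+o_P(1). \tag{D.3}
$$

Consider the conditional distribution used in check 1, under which the summands $u(\theta)^\top U_i$ are independent. By (A.1) and the continuity of $u(\theta)$, their variances sum to $n\{\omega^2+o_P(1)\}$, and their absolute third central moments sum to $O_P(n)$. By the Berry–Esseen inequality, the p-value is $1-\Phi\{u^\top R_n(\eta)/\omega\}+o_P(1)$.

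Every retained $\theta$ therefore has $u^\top R_n(\eta)\le\omega z_{1-\alpha+\gamma}+o_P(1)$. Inserting this in (D.3) gives

$$
\sqrt n\{\psi(\theta_n)-\ell_n\}\le\omega z_{1-\alpha+\gamma}-u^\top R_n(\eta_n)+o_P(1).
$$

Finally, $\sqrt n\{\psi(\theta_n)-\psi_0\}\to\delta$, and $u^\top R_n(\eta_n)\Rightarrow N(0,\omega^2)$ by (A.2). This proves (iii). $\square$

### E. Distribution-free tests

Here, we prove Theorem 4, using a resampling device of the kind employed by Barber (2020). Let $N\le H$ be a stopping time of the unblinded data, so that $\phi_N$ is a fixed function of $X_1,\dots,X_H$.

First, suppose that $\mathrm E(Y_1-Y_0)<\psi_0$. Draw $M$ independent values from each of $F_0$ and $F_1$, and let $\hat F_0$ and $\hat F_1$ be their empirical distributions. By continuity, these almost surely have disjoint supports.

Under $\hat F_0\times\hat F_1$, each outcome thus identifies its own treatment arm, and $X$ is a function of $B$. Consequently, $N$ agrees almost surely with a blinded rule. The expectation of $\phi_N$ under $\hat F_0\times\hat F_1$ is therefore at most $\alpha$ whenever $(\hat F_0,\hat F_1)$ lies in $H_0$.

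Now sample $H$ units from $\hat F_0\times\hat F_1$. With probability at least $1-H^2/M$, no index is selected twice in either arm. Given this event, and averaging over the original draws, the sample has distribution $(F_0\times F_1)^H$. Hence

$$
\mathrm E(\phi_N)\le\alpha+\mathrm P\{(\hat F_0,\hat F_1)\notin H_0\}+H^2/M .
$$

The last two terms vanish as $M\to\infty$, by the law of large numbers.

If instead $\mathrm E(Y_1-Y_0)=\psi_0$, choose $s\in(0,1)$ with $s-1<\psi_0$. Mix $F_0$ with the uniform distribution on $(1-s,1)$, and $F_1$ with that on $(0,s)$, giving weight $\varepsilon$ to the uniform part in each case. The new distributions are continuous and satisfy the strict inequality. They change $\mathrm E(\phi_N)$ by at most $2H\varepsilon$, so letting $\varepsilon\to0$ completes the proof. $\square$

## References

Agrawal, S., Ram, A. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.

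Barber, R. F. (2020). Is distribution-free inference possible for binary regression? *Electronic Journal of Statistics* 14, 3487–3524.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association* 89, 1012–1016.

Chen, J. and Andrews, I. (2023). Optimal conditional inference in adaptive experiments. arXiv:2309.12162.

Duchi, J. C. and Haque, S. (2024). An information-theoretic lower bound in time-uniform estimation. arXiv:2402.08794.

Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. *Annals of Mathematical Statistics* 35, 36–72.

FDA (2019). *Adaptive Designs for Clinical Trials of Drugs and Biologics: Guidance for Industry.*

Friede, T. and Kieser, M. (2003). Blinded sample size reassessment in non-inferiority and equivalence trials. *Statistics in Medicine* 22, 995–1007.

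Friede, T. and Miller, F. (2012). Blinded continuous monitoring of nuisance parameters in clinical trials. *Journal of the Royal Statistical Society, Series C* 61, 601–618.

Glimm, E. and Läuter, J. (2013). Some notes on blinded sample size re-estimation. arXiv:1301.4167.

Gould, A. L. and Shih, W. J. (1992). Sample size re-estimation without unblinding for normally distributed outcomes with unknown variance. *Communications in Statistics – Theory and Methods* 21, 2833–2853.

Grayling, M. J., Mander, A. P. and Wason, J. M. S. (2018). Blinded and unblinded sample size re-estimation in crossover trials balanced for period. arXiv:1803.10130.

Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. *Annals of Statistics* 49, 1055–1080.

Kieser, M. and Friede, T. (2003). Simple procedures for blinded sample size adjustment that do not affect the type I error rate. *Statistics in Medicine* 22, 3571–3581.

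Posch, M., Klinglmueller, F., König, F. and Miller, F. (2018). Estimation after blinded sample size reassessment. *Statistical Methods in Medical Research* 27, 1830–1846.

Posch, M. and Proschan, M. A. (2012). Unplanned adaptations before breaking the blind. *Statistics in Medicine* 31, 4146–4153.

Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Annals of Mathematical Statistics* 41, 1397–1409.

Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Annals of Mathematical Statistics* 41, 1410–1429.

Schepers, M., Brannath, W., Hoffmann, E., Stingl, J. and Schmidtmann, I. (2026). Blinded sample size review for McNemar's test based on primary and surrogate endpoints. arXiv:2608.17784.

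Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. *Annals of Mathematical Statistics* 16, 243–258.

Wittes, J. and Brittain, E. (1990). The role of internal pilot studies in increasing the efficiency of clinical trials. *Statistics in Medicine* 9, 65–72.

Xing, B. and Ganju, J. (2005). A method to estimate the variance of an endpoint from an on-going blinded trial. *Statistics in Medicine* 24, 1807–1814.

Xu, L.-H., Li, L. and Friede, T. (2026). A unified framework for robust blinded sample size re-estimation based on nuisance parameters. arXiv:2611.10957.
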